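\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\wA}{\mathscr{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
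\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Optimal polynomial realisations of simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many even and odd variables are needed to realise a simple complex Lie superalgebra by polynomial differential operators. For $n\ge1$, there is a realisation which generates an infinite dimensional subalgebra of the Weyl superalgebra $\wA_{n|m}$ if and only if there is a non-zero coadjoint orbit of dimension at most $(2n|2m)$. Any other realisation can be replaced by one without even variables. We list the minimal pairs $(n|m)$ for all finite dimensional simple Lie superalgebras. In particular, $G(3)$ embeds in $\wA_{3|2}$ and $F(4)$ in $\wA_{4|2}$, and no variable can be removed.
\end{abstract}

\maketitle

\section{Introduction}

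Let $\fg$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$. Joseph showed in \cite{Jo} that $h^\vee-1$ variables are needed to write $\fg$ in terms of differential operators, and that they suffice in the quotient field of the Weyl algebra. This number is half the dimension of the minimal nilpotent orbit. Outside types $A$ and $C$ his operators have a pole. The polynomial realisations obtained by parabolic induction \cite{Co,Mi} need more variables in those types.

In \cite[Theorem 3.1]{BC}, Barbier and Coulembier extended the induced realisations to Lie superalgebras. Each $\mZ$-grading of $\fg$ gives morphisms from $\fg$ to the Weyl superalgebra $\wA_{n|m}$, where $(n|m)$ is the dimension of the negative part. They thus realised $D(2,1;\alpha)$, $G(3)$ and $F(4)$ in $(2|2)$, $(1|7)$ and $(6|4)$ variables.

Smaller realisations are known in several cases. Poletaeva \cite{Po} wrote $D(2,1;\alpha)$ as $4\times4$ matrices of differential operators in one variable, and Khodaee and Toppan \cite{KT} did the same for $G(3)$ and $F(4)$ with $16\times16$ matrices. Super versions of Joseph's operators, still with a pole, appear in \cite{GP}. Minimal representations of orthosymplectic superalgebras are studied in \cite{CSS,BF}. We know of no earlier general lower bound on the number of odd variables.

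This paper has three aims:
\begin{enumerate}
\item To bound the numbers of even and odd variables from below, for an arbitrary Lie superalgebra.
\item To remove the pole from realisations of Joseph's kind without adding variables.
\item To show that the lower bound is attained for every simple Lie superalgebra, including the strange and Cartan series.
\end{enumerate}

Since $\wA_{0|m}$ is a matrix algebra, one has to set apart the realisations which generate a finite dimensional algebra. For simple $\fg$ these exist precisely when $\fg$ has a faithful representation on the Grassmann algebra in $m$ variables. That is a question about finite dimensional modules, which we do not pursue. For every other realisation in $\wA_{n|m}$, we prove in (1) that $\fg$ has a non-zero coadjoint orbit of dimension at most $(2n|2m)$. The bound on $n$ is Joseph's. The bound on $m$ comes from a divisibility argument in positive characteristic.

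For (2) we glue two copies of a realisation with a pole over the complement of a linear subspace of codimension two. We then pull back along an \'etale self-map of affine space which avoids that subspace, built from Alp\"oge's counterexample to the Jacobian conjecture. This needs three even variables. With two we use Stafford's theorem on projective modules instead.

For (3) we need suitable realisations with a pole. In the basic classical cases they come from the work of Premet \cite{Pr2} and Zeng and Shu \cite{ZS2} on minimal $W$-algebras. For the Hamiltonian superalgebras we construct them directly. The outcome is Theorem \ref{main}. In contrast with Lie algebras, there is often no single smallest realisation, since even variables can be traded for odd ones. For example, the minimal pairs for $F(4)$ are $(1|4)$ and $(4|2)$.

Section \ref{prel} fixes notation. In Section \ref{secLower} we state the main theorem and prove the lower bound. Section \ref{secConstr} contains the general constructions and Section \ref{secHam} treats the Hamiltonian series. In Section \ref{secEnd} we finish the proof and discuss the exceptional superalgebras. Two facts about \'etale maps are proved in Appendix \ref{app}.

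\section{Preliminaries}\label{prel}

The ground field is $\mC$. The Lie superalgebras $\fg=\fg_\oa\oplus\fg_\ob$ to be realised are finite dimensional. We use Kac's classification of the simple ones, see \cite{Ka,Mu}. Pairs $(n|m)$ are ordered componentwise.

\subsection{Polynomial realisations}
Let $\wA_n$ be the $n$th Weyl algebra and $\Lambda_m$ the Grassmann algebra on $m$ generators. The Weyl superalgebra is
\[\wA_{n|m}=\wA_n\otimes\End(\Lambda_m).\]
For $m\ge1$ we have $\dim\Lambda_m=(2^{m-1}|2^{m-1})$. If $N$ is a super vector space with $\dim N\le\dim\Lambda_m$, then $\wA_n\otimes\End(N)$ is a Lie subsuperalgebra of $\wA_{n|m}$.

A \emph{realisation} is an injective Lie superalgebra morphism $\phi:\fg\to\wA_{n|m}$. It is of \emph{finite type} if $\phi(U(\fg))$ is finite dimensional, and of \emph{infinite type} otherwise. For simple $\fg$, every non-zero morphism is a realisation.

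\subsection{Graded realisations}\label{graded}
Let $\fg=\bigoplus_j\fg^j$ be a $\mZ$-grading and put $\fg_-=\bigoplus_{j<0}\fg^j$ and $(n|m)=\dim\fg_-$. By \cite[Theorems 3.1 and 3.4]{BC}, each character $\lambda$ of $\fg^0$ gives a morphism
\[\phi_\lambda:\fg\to\wA_{n|m},\]
which is the action on the module $S(\fg_-)\cong U(\fg_-)$ induced from $\lambda$. It depends affinely on $\lambda$. On $\fg_-$ it is independent of $\lambda$, and on $\fg^0$ we have $\phi_\lambda=\phi_0+\lambda$. If $\fg_-$ is abelian, it acts by multiplication. If $\fg$ is simple and $n\geq1$, then $\phi_\lambda$ is a realisation of infinite type.

\subsection{Coadjoint orbits}
For $\chi\in\fg_\oa^*$, let $r_0(\chi)$ and $r_1(\chi)$ be the ranks of the form $\chi([\cdot,\cdot])$ on $\fg_\oa$ and on $\fg_\ob$. The pair
\[\rk\chi=(r_0(\chi)|r_1(\chi))\]
is the dimension of the coadjoint superorbit through $\chi$.

\section{The size of a polynomial realisation}\label{secLower}

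The following theorem is the main result of the paper.

\begin{theorem}\label{main}
Let $\fg$ be a simple Lie superalgebra and let $n\ge1$, $m\ge0$.
\begin{enumerate}[(i)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item $\fg$ has a realisation of infinite type in $\wA_{n|m}$.
\item There is a non-zero $\chi\in\fg_\oa^*$ with $\rk\chi\le(2n|2m)$.
\item $(n|m)$ is at least one of the pairs listed for $\fg$ in Table \ref{tab}.
\end{enumerate}
\item $\fg$ has a realisation of finite type in $\wA_{n|m}$ if and only if it has a faithful representation on $\Lambda_m$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
$\fg$ & pairs\\
\hline
simple Lie algebra & $(h^\vee-1|0)$\\
$\fsl(p|q)$, $p>q\ge1$ & $(p-1|q)$, $(q-1|p)$, $(0|pq)$\\
$\mathfrak{psl}(p|p)$, $p\ge2$ & $(p-1|p)$\\
$\osp(1|2q)$ & $(q|1)$\\
$\osp(p|2q)$, $p=2,3$ & $(q|\lceil p/2\rceil)$, $(p-2|2q)$\\
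$\osp(p|2q)$, $p\ge4$ & $(q|\lceil p/2\rceil)$, $(p-3|2q)$\\
$D(2,1;\alpha)$ & $(1|2)$\\
$G(3)$ & $(1|4)$, $(3|2)$\\
$F(4)$ & $(1|4)$, $(4|2)$\\
$\mathfrak{spe}(p)$, $\mathfrak{psq}(p)$, $S(p)$, $p\ge3$ & $(p-1|p-1)$\\
$\widetilde S(p)$, $p\ge4$ even & $(p-1|p-1)$\\
$W(p)$, $p\ge3$ & $(p-1|p-1)$, $(0|p)$\\
$H(p)$, $p\ge5$ & $(p-3|p-2)$\\
\hline
\end{tabular}
\medskip
\caption{The pairs in Theorem \ref{main}.}\label{tab}
\end{table}

In this section we prove (ii) and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c). The remaining sections prove (c)$\Rightarrow$(a).

\begin{proof}[Proof of Theorem \ref{main}(ii)]
One direction is clear. Let $\phi$ be of finite type and let $B$ be the finite dimensional algebra generated by $\phi(\fg)$ and the parity operator of $\Lambda_m$. Let $\mD$ be the quotient field of $\wA_n$. Each composition factor of the $(B,\mD)$-bimodule $\Lambda_m\otimes\mD$ has the form $S\otimes\mD$, where $S$ is a simple $\fg$-supermodule with $\dim S\le\dim\Lambda_m$. Since $\fg$ is not nilpotent, some $S$ is non-trivial, and hence faithful.
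\end{proof}

\subsection{The lower bound}
The implication (a)$\Rightarrow$(b) does not need simplicity.

\begin{theorem}\label{lower}
Let $\fg$ be any Lie superalgebra and $\phi:\fg\to\wA_{n|m}$ a morphism with $\dim\phi(U(\fg))=\infty$. Then there is a non-zero $\chi\in\fg_\oa^*$ with $\rk\chi\le(2n|2m)$.
\end{theorem}

The divisibility in Step 3 below is modelled on the super Kac--Weisfeiler property of Wang and Zhao \cite{WZ}, and the rescaling on the deformation method of Premet and Skryabin \cite{PS}.

\begin{proof}
Let $I$ be the kernel of $\phi$ on $U(\fg_\oa)$ and let $X\subset\fg_\oa^*$ be the zero set of $\gr I$. The dimension of $X$ is the Gelfand--Kirillov dimension of $U(\fg_\oa)/I$, which is at most $2n$. As $X$ is a union of coadjoint orbits, $r_0\le2n$ on $X$. We suppose that $r_1>2m$ on $X\setminus\{0\}$ and derive a contradiction.

\emph{Step 1: reduction modulo a prime.} Fix bases $x_i$ of $\fg_\oa$ and $\eta_j$ of $\fg_\ob$, and put $k=2^m$. By the Nullstellensatz there are $u_1,\dots,u_s\in I$ such that
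\begin{itemize}
\item[$(*)$] a power of each $x_i$ lies in the ideal of $S(\fg_\oa)$ generated by the symbols of the $u_a$ and the minors of size $2m+1$ of the matrix $([\eta_i,\eta_j])$.
\end{itemize}
By the PBW theorem, some $\phi(x_i)$ is not algebraic over $\mC$, say $\phi(x_1)$. So $1,\phi(x_1),\dots,\phi(x_1)^k$ are linearly independent.

Choose a finitely generated subring of $\mC$ over which $\fg$, $\phi$, the $u_a$ and the identities $(*)$ are defined. Invert $2$ and a minor witnessing the linear independence. Reduce modulo a maximal ideal and extend scalars to $\mF=\overline{\mF}_\ell$, where $\ell$ is an odd prime. We keep the same notation.

\emph{Step 2: a module of dimension $k'\ell^n$.} The quotient field $\mD$ of $\wA_n(\mF)$ has dimension $\ell^{2n}$ over its centre $K$. Through $\phi$, the superalgebra $\fg$ acts on the right $\mD$-space $E=\Lambda_m\otimes\mD$ of dimension $k$. An endomorphism of $E$ which is algebraic over $\mF$ satisfies a polynomial over $\mF$ of degree at most $k$, as one sees on its generalised eigenspaces. Hence $\phi(x_1)$ is not algebraic over $\mF$.

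For each $i$, choose a non-zero additive polynomial $f_i=\sum_jc_{ij}T^{\ell^j}$ over $\mF$ with $f_i(\ad x_i)=0$ on $\fg$. Then $z_i=f_i(x_i)$ is central in $U(\fg)$. The operator $\phi(z_1)$ is not algebraic over $\mF$, so its minimal polynomial over $K$ has an irreducible factor without roots in $\mF$. The corresponding primary component $E'\subset E$ is a graded $\fg$-stable $\mD$-subspace, of dimension $k'$ with $1\le k'\le k$.

Now $\mD\otimes_K\overline K$ is a matrix algebra of size $\ell^n$. Multiplying $E'\otimes_K\overline K$ by a primitive idempotent, we obtain a $\fg$-supermodule $V$ over $\overline K$ of total dimension $k'\ell^n$, on which $z_1$ has no eigenvalue in $\mF$.

\emph{Step 3: divisibility.} Let $S$ be a composition factor of $V$. Each $z_i$ acts on $S$ by a scalar. So any two eigenvalues of $x_i$ on $S$ differ by a root of $f_i$, which lies in $\mF$. The eigenvalues of $x_1$ are transcendental over $\mF$. Choose a valuation of $\overline K$, trivial on $\mF$, which is negative on one of them. Let $O$ be its valuation ring. Among the eigenvalues of all the $x_i$, take one of least valuation and write it as $t^{-2}$. Then $t$ lies in the maximal ideal of $O$.

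The operators $y_i=t^2x_i$ on $S$ are integral over $O$. The $O$-algebra generated by the $y_i$ and the $t\eta_j$ is spanned by ordered monomials, so it is a finitely generated $O$-module. It therefore preserves a graded $O$-lattice in $S$. Let $\overline S$ be the reduction of this lattice to the algebraically closed residue field.

On $\overline S$, the $y_i$ commute with each other and with the $t\eta_j$. Each $y_i$ has a single eigenvalue $\chi(x_i)$ there, and one of these equals $1$. If $u_a$ has degree $d$, reducing the equation $t^{2d}u_a=0$ shows that its symbol vanishes at $\chi$. By $(*)$, the matrix $\chi([\eta_i,\eta_j])$ has rank at least $2m+1$.

On each composition factor of $\overline S$, the $t\eta_j$ satisfy the Clifford relations for this matrix. A supermodule over the Clifford algebra of a non-degenerate form of rank $2m+1$ has total dimension divisible by $2^{m+1}$. So $2^{m+1}$ divides the total dimension of every $S$, and hence divides $k'\ell^n$. This is impossible, since $\ell$ is odd and $1\le k'\le2^m$.
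\end{proof}

\subsection{The smallest orbits}
The next lemma gives (b)$\Rightarrow$(c).

\begin{lemma}
Let $\fg$ be simple and $0\ne\chi\in\fg_\oa^*$. Then $(r_0(\chi)/2\,|\,\lceil r_1(\chi)/2\rceil)$ is at least one of the pairs in Table \ref{tab}.
\end{lemma}

\begin{proof}
Write $\fg_\oa=\mathfrak l\ltimes\mathfrak r$ with $\mathfrak l$ reductive. Here $\mathfrak r=0$ unless $\fg$ is of Cartan type. In that case $\mathfrak l=\fg^0$ is $\fgl_p$, $\fsl_p$ or $\fso_p$ and $\mathfrak r=\bigoplus_{j\geq1}\fg^{2j}$, in the standard degrees. The $\mathfrak l$-module $\mathfrak r$ has no trivial summand, so $[\mathfrak l,\mathfrak r]=\mathfrak r$.

The functionals of rank at most $\rk\chi$ form a closed invariant cone. By Borel's fixed point theorem, we may assume that $\chi$ is an eigenvector for a Borel subalgebra of $\fg_\oa$. Since $\mathfrak r$ acts nilpotently, $\chi$ vanishes on $[\mathfrak l,\mathfrak r]=\mathfrak r$. So $\chi$ is a highest weight vector in $\mathfrak l^*$. Either it is a character of $\mathfrak l$ and $r_0=0$, or it lies in the minimal orbit of a simple ideal $\fs\subset\mathfrak l$ and $r_0=2h^\vee(\fs)-2$. It remains to find $r_1$, for which we may replace $\chi$ by a conjugate.

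If $\fg$ is basic classical, then $\chi=(e,\cdot)$ for the invariant form, and $r_1$ is the rank of $\ad e$ on $\fg_\ob$. A central $e\in\fg_\oa$ occurs for $\fsl(p|q)$ and $\osp(2|2q)$, and acts invertibly on $\fg_\ob$. A long root vector has rank $1$ on the natural modules of $\fsl_p$ and $\fsp_{2q}$. It has rank $2$ on the natural module of $\fso_p$, on the $7$-dimensional module of $G_2$ and on the spin module of $\fso_7$. This gives the rows up to $F(4)$.

For $\mathfrak{spe}(p)$ and $\mathfrak{psq}(p)$, let $\chi$ be the $(2,1)$ matrix entry. For $\mathfrak{spe}(p)$, the odd form pairs symmetric matrices $B$ with skew matrices $C$ by $\sum_{k\neq1}B_{2k}C_{k1}$. For $\mathfrak{psq}(p)$, it is the quadratic form
\[A_{21}(A_{11}+A_{22})+\sum_{k\ge3}A_{2k}A_{k1}\]
on traceless matrices. In both cases $r_1=2(p-1)$.

In Cartan type, $r_1$ is twice the rank of the pairing $\fg^{-1}\times\fg^1\to\mC$. Denote the odd coordinates by $\xi_i$. For $W(p)$, $S(p)$ and $\widetilde S(p)$, let $\chi$ be the coefficient of $\xi_1\partial_2$. Then $\chi([\partial_k,Y])$ is the coefficient of $\xi_k\xi_1\partial_2$ in $Y$, and the rank is $p-1$. For the character of $\fgl_p\subset W(p)$, the pairing is $\partial_k\operatorname{div}Y$ up to a scalar, of rank $p$. For $H(p)$, the functional $\chi$ is a decomposable bivector and the pairing is the map $v\mapsto v\wedge\chi$ from $\mC^p$ to $\bigwedge^3\mC^p$, of rank $p-2$.
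\end{proof}

\section{Construction of minimal polynomial realisations}\label{secConstr}

In this section $\fg$ is a Lie superalgebra and $\fs\subset\fg_\oa$ is a simple Lie subalgebra. We put $n=h^\vee(\fs)-1$.

\subsection{Realisations with a pole}\label{pole}
The decomposition in this subsection is a variant of those in \cite{Jo,Pr2}. The polarisation is the one of Kazhdan and Savin, see \cite[Section 3]{KPW}.

Let $\theta$ be the highest root of $\fs$ and $(e,h,f)$ its $\fsl_2$-triple. Write $\fs(j)$ and $\fg(j)$ for the eigenspaces of $\ad h$. Then $\fs(1)\oplus\mC e$ is a Heisenberg algebra of dimension $2n-1$. Choose a basis of $\fs(1)$ of root vectors $t_i,u_i$, for $1\le i<n$, with
\[[u_i,t_j]=\delta_{ij}e,\qquad[t_i,t_j]=[u_i,u_j]=0.\]
Let $\gamma_i$ be the root of $t_i$ and let $\fa$ be the abelian subalgebra spanned by $e$ and the $t_i$. We distinguish two cases.
\begin{itemize}
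\item If $\fs\cong\fsp_{2l}$ with $l\ge1$, we put $h_0=h$ and $\nu=2$.
\item Otherwise there is a long root $\beta$ with $\theta(\beta^\vee)=1$, and we put $h_0=\beta^\vee$ and $\nu=1$. The roots $\beta$ and $\theta-\beta$ take the values $2$ and $-1$ on $h_0$. Every other pair $\{\gamma,\theta-\gamma\}$ of roots of $\fs(1)$ takes the values $\{0,1\}$. We choose the $t_i$ such that $\gamma_1=\theta-\beta$ and $\gamma_i(h_0)=0$ for $i>1$. The reflection in $\beta$ then exchanges $\theta$ and $\gamma_1$ and fixes the other $\gamma_i$.
\end{itemize}

Using Lemma \ref{etale}, we form the superalgebra
\[\cU=\mC[t_0^{\pm1}]\otimes_{\mC[e]}U(\fg),\qquad t_0^\nu=e.\]
The value of a derivation $\delta$ of $\cU$ on $t_0$ is determined by $\delta(e)$. Indeed, for $\nu=2$ we have $\delta(e)=(2t_0-\ad t_0)\delta(t_0)$, and the operator in brackets is invertible. So $t_0$ commutes with everything that commutes with $e$, and $[h_0,t_0]=t_0$. Put
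\[D_i=e^{-1}u_i\quad(1\le i<n),\qquad D_0=t_0^{-1}\Big(h_0-\sum_{i\ge1}\gamma_i(h_0)t_iD_i\Big).\]
Then $[D_i,t_j]=\delta_{ij}$ and $[D_i,D_j]=0$ for $0\le i,j<n$. These elements and $t_0^{-1}$ generate a subalgebra $\cD\cong\wA_n[t_0^{-1}]$ of $\cU$, which contains $h_0$, $\fs(1)$ and $e$.

\begin{lemma}\label{taylor}
Let $P$ be a $\cD$-bimodule on which all $\ad t_i$ and $\ad u_i$ are locally nilpotent and $\ad h_0$ is diagonalisable with integer eigenvalues. Let $N\subset P$ be the space of elements commuting with $\cD$. Then multiplication $\cD\otimes N\to P$ is bijective.
\end{lemma}

\begin{proof}
We use a standard fact. If operators $a,b$ on a vector space $V$ satisfy $[a,b]=1$ and $a$ is locally nilpotent, then
\begin{equation}\label{ab}
V=\bigoplus_{k\ge0}b^k\ker a,\qquad\text{and $b$ is injective.}
\end{equation}
Apply it successively to $-\ad t_i$ and left multiplication by $D_i$. This gives $P=\mC[D_0,\dots,D_{n-1}]\otimes Z$, where $Z$ is the commutant of the $t_i$. On $Z$ we have $\ad D_i=e^{-1}\ad u_i$ for $i\ge1$, which is locally nilpotent. So $Z=\mC[t_1,\dots,t_{n-1}]\otimes Z'$, where $Z'$ is the commutant of these $D_i$ in $Z$. On $Z'$ we have $\ad(t_0D_0)=\ad h_0$, and multiplication by $t_0$ raises the eigenvalue by one. Hence $Z'=\mC[t_0^{\pm1}]\otimes N$.
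\end{proof}

In particular $\cU=\cD\otimes\cC$, where $\cC$ is the centraliser of $\cD$. Every $\cC$-supermodule $N$ thus gives a morphism
\[\rho_N:\fg\to\cD\otimes\End(N).\]

\begin{proposition}\label{small}
Let $\fg$ be a simple Lie algebra or one of $\osp(p|2q)$, $G(3)$, $F(4)$. Suppose that $\fs$ is an ideal of $\fg_\oa$ and that the eigenvalues of $\ad h$ on $\fg_\ob$ lie in $\{0,\pm1\}$. Put $r=\dim\fg(1)_\ob$. Then $\cC$ has a supermodule $N$ with $\dim N=\dim\Lambda_{\lceil r/2\rceil}$.
\end{proposition}

\begin{proof}
The element $e$ is minimal nilpotent in the sense of \cite{ZS2}. The bracket $\fg(1)_\ob\times\fg(1)_\ob\to\mC e$ is a non-degenerate symmetric form. Let $\mathfrak i$ be a maximal isotropic subspace and put $\mathfrak m=\fa\oplus\mathfrak i$. Let $\psi$ be the character of $\mathfrak m$ with $\psi(e)=1$ which vanishes on $\mathfrak m\cap\fg(1)$. The minimal $W$-superalgebra is
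\[W=\End_\fg(Q_\psi)^{\rm op},\qquad Q_\psi=U(\fg)\otimes_{U(\mathfrak m)}\mC_\psi.\]
We use two known results. First, $W$ has a supermodule $E$ of total dimension $1$ if $r$ is even and $2$ if $r$ is odd; see \cite{Pr2} for Lie algebras and \cite{ZS2} for superalgebras. Second, by Skryabin's equivalence, the $\psi$-eigenspace of $\mathfrak m$ in $M=Q_\psi\otimes_WE$ is $E$; see \cite[Appendix]{Pr1} and \cite[Section 2]{ZS1}.

The operator $e-1$ is locally nilpotent on $M$. So $M$ is a $\cU$-module, namely the generalised $1$-eigenspace of $t_0$ in $\cU\otimes_{U(\fg)}M$. The $\psi$-eigenspace $N$ of $\fa$ in $M$ is stable under $\cC$. Since $\fg(1)_\ob$ commutes with $\fa$, the space $N$ is also a supermodule over the Clifford algebra of $\fg(1)_\ob$, with $\mathfrak i$-invariants $E$. Its total dimension is therefore $2^{\lfloor r/2\rfloor}\dim E=2^{\lceil r/2\rceil}$. For $r>0$ the even and odd parts have the same dimension, and for $r=0$ we take $E$ even.
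\end{proof}

\subsection{Removing the pole}

\begin{theorem}\label{glue}
Suppose that $\fs$ is not isomorphic to $\fsl_3$ or to any $\fsp_{2l}$, $l\geq1$. For every non-zero finite dimensional $\cC$-supermodule $N$, there is a morphism $\fg\to\wA_n\otimes\End(N)$ under which the image of $e$ is not algebraic over $\mC$.
\end{theorem}

\begin{proof}
We have $\nu=1$ and $n\ge3$. We may replace $N$ by a simple subquotient. Let $\Pi$ be its parity operator and let $B\subset\cD\otimes\End(N)$ be the algebra generated by $\rho_N(\fg)$ and $\Pi$. By Burnside's theorem, $\cC$ and $\Pi$ generate $\End(N)$. Hence
\[B[t_0^{-1}]=\cD\otimes\End(N).\]
The algebra $B$ is differential over $O=S(\fa)=\mC[t_0,\dots,t_{n-1}]$, in the sense of Appendix \ref{app}.

The automorphism $\exp(\ad e_\beta)\exp(-\ad e_{-\beta})\exp(\ad e_\beta)$ of $B$ lifts the reflection in $\beta$. It preserves $O$ and exchanges $t_0$ and $t_1$ up to scalars. So over each of the open sets $\{t_0\ne0\}$ and $\{t_1\ne0\}$ of $\operatorname{Spec}O$, the algebra $B$ is isomorphic to the algebra of differential operators with coefficients in $\End(N)$, compatibly with functions.

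By Lemma \ref{keller}, there is an \'etale morphism $O\to O'=\mC[y_1,\dots,y_n]$ under which $t_0$ and $t_1$ generate the unit ideal. Put $B'=O'\otimes_OB$. By Lemma \ref{etale}, $\operatorname{Spec}O'$ is covered by two principal open sets on which $B'$ is again the algebra of differential operators with coefficients in $\End(N)$. We show that this holds globally. Consider the left $O'$-linear map
\[c:B'\to(B')^n,\qquad b\mapsto([b,y_1],\dots,[b,y_n]).\]

Its kernel $Z$ is locally $O'\otimes\End(N)$, so it is an Azumaya algebra which splits at the generic point. The Brauer group of a regular domain injects into that of its fraction field \cite[Theorem 7.2]{AG}. Thus $Z=\End_{O'}(E)$ for a finitely generated projective module $E$. The two eigenspaces of $\Pi\in Z$ on $E$ are free by the Quillen--Suslin theorem. Their ranks, computed at the generic point, are $\dim N_\oa$ and $\dim N_\ob$. So $Z\cong O'\otimes\End(N)$, with $\Pi$ corresponding to $1\otimes\Pi$.

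It follows that $B'=T\otimes\End(N)$, where $T$ is the centraliser of this copy of $\End(N)$. The algebra $O'$ is its own centraliser in $T$. The $i$th standard basis vector of $(B')^n$ lies in the image of $c$ locally, and hence globally. Taking a diagonal matrix entry of a preimage, we find $b_i\in T$ with $[b_i,y_j]=\delta_{ij}$.

The commutators $[b_i,b_j]$ centralise $O'$, so they lie in $O'$. By the Jacobi identity they are the coefficients of a closed $2$-form on affine space, which is exact. After adding polynomials to the $b_i$, we may therefore assume that they commute. Then \eqref{ab} gives $T=\mC[b_1,\dots,b_n]\otimes O'\cong\wA_n$.

The composite $\fg\to B\to B'\cong\wA_n\otimes\End(N)$ is even, because parity is conjugation by $\Pi$. It sends $e$ to a non-constant polynomial in the $y_i$.
\end{proof}

\subsection{One or two even variables}
Theorem \ref{glue} does not cover $\fsl_2$ and $\fsp_4$, which we treat by other means.

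\begin{lemma}\label{sl2}
Let $\fs\cong\fsl_2$ be an ideal of $\fg_\oa$ and suppose that $\fg_\ob=\fg(1)\oplus\fg(-1)$. If $\cC$ has a supermodule $N$ of dimension $(k|k)$ with $k\ge1$, then there is a morphism $\fg\to\wA_1\otimes\End(\mC^{k|k})$ under which the image of $e$ is not algebraic.
\end{lemma}

\begin{proof}
Write $x=t_0$, so that $e=x^2$ and $h=x\partial_x$. For $\lambda\in\mC$, the space $x^\lambda\mC[x^{\pm1}]\otimes N$ is a $\cU$-module. An element of $\fg(j)$ has the parity of $j$. Hence
\[M=x^\lambda\mC[e^{\pm1}]\otimes N_\oa\ \oplus\ x^{\lambda+1}\mC[e^{\pm1}]\otimes N_\ob\]
is a $\fg$-submodule. The Casimir element $h^2-2h+4ef$ lies in $\cC$. Take an eigenvector $v\in N_\oa$ and choose $\lambda$ such that $\lambda^2-2\lambda$ is the eigenvalue. Then $f$ kills $x^\lambda\otimes v$.

By the PBW theorem, the $h$-weights of the submodule generated by this vector are bounded below in $\lambda+\mZ$. That submodule is therefore finitely generated over $\mC[e]$, and so free of rank at most $(k|k)$. As $\ad e$ is nilpotent, $\fg$ acts on it by differential operators.
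\end{proof}

For $\fs\cong\fsp_4$, let $\omega:\fs\to\wA_2$ be the oscillator realisation, normalised by
\[\omega(e)=x^2,\qquad\omega(t_1)=xy,\qquad\omega(u_1)=x\partial_y,\qquad\omega(h)=x\partial_x+\tfrac12.\]
These formulae and $t_0\mapsto x$ identify $\cD$ with $\wA_2[x^{-1}]$.

\begin{lemma}\label{sp4}
Let $\fs\cong\fsp_4$ and let $P\ne0$ be a $(U(\fg),\wA_2)$-superbimodule which is finitely generated over $\wA_2$, of rank at most $(k|k)$ with $k\ge2$. Suppose that the adjoint action $v\mapsto av-v\omega(a)$ of $\fs$ on $P$ is locally finite. Then there is a morphism $\fg\to\wA_2\otimes\End(\mC^{k|k})$ under which the image of $e$ is not algebraic.
\end{lemma}

\begin{proof}
A finite dimensional $\fs$-stable generating subspace gives a good filtration on $P$ over the Bernstein filtration of $\wA_2$. Then $\gr P$ is an $\mathrm{Sp}_4$-equivariant coherent sheaf on $\mC^4$, so it is locally free away from the origin. For $i>0$, the space $\Ext^i(\gr P,\gr\wA_2)$ is thus finite dimensional. It has $\gr\Ext^i(P,\wA_2)$ as a subquotient, see \cite[Chapter 2]{Bj}. Since $\wA_2$ has no non-zero finite dimensional modules, $\Ext^i(P,\wA_2)=0$ for all $i>0$. As $\wA_2$ has finite global dimension, $P$ is projective.

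Add free modules with trivial $\fg$-action, so that $P_\oa$ and $P_\ob$ have rank $k$. Finitely generated projective modules of rank at least two over a Weyl algebra are free \cite[Theorem 3.6]{St}. This gives the morphism. Finally, left multiplication by $e$ and right multiplication by $x^2$ on $P$ commute, and their difference is locally nilpotent. Since $P$ is torsion-free, $e$ satisfies no polynomial equation.
\end{proof}

\begin{proposition}\label{osp5}
There is a realisation of infinite type of $\osp(5|2q)$ in $\wA_{2|2q}$.
\end{proposition}

\begin{proof}
Take $\fs=\fso_5$ and let $N$ be as in Proposition \ref{small}. It is a simple module over the Clifford algebra of $\fg(1)_\ob=\mC^2\otimes\mC^{2q}$. This space is a sum of two isotropic subspaces stable under $\fsp_{2q}\subset\cC$, so $N\cong\bigwedge\mC^{2q}$ as an $\fsp_{2q}$-module. The weight $\epsilon_1+\dots+\epsilon_q$ has multiplicity one. Let $v$ be a vector of that weight. Then $\fs$ preserves $\cD\otimes v\subset\cD\otimes N$, and acts on it through a morphism $\rho:\fs\to\cD$ which agrees with $\omega$ on $\mC h\oplus\fs(1)\oplus\mC e$.

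We claim that $\delta=\rho-\omega$ vanishes. The commutant of $\fs(1)\oplus\mC e$ in $\cD$ is $\mC[x^{\pm1}]$. For $a\in\fs(0)$, the element $\delta(a)$ lies in this commutant and commutes with $h$, so it is a scalar. Thus $\delta$ is a character of $\fs(0)=\mC h\oplus\fsl_2$ with $\delta(h)=0$, and it vanishes there. It follows that $\delta$ maps $\fs(-1)$ to $\mC[x^{\pm1}]$, equivariantly for this $\fsl_2$. The source is a non-trivial simple module and the action on the target is trivial, so $\delta(\fs(-1))=0$. The claim follows from $\fs(-2)=[\fs(-1),\fs(-1)]$.

So $\wA_2\otimes v$ is $\fs$-stable. Put $P=U(\fg)(\wA_2\otimes v)\subset\cD\otimes N$. The adjoint action of $\fs$ on $P$ is locally finite. By the PBW theorem, and since $\fsp_{2q}$ acts only on $N$, the module $P$ is finitely generated over $\wA_2$. Its rank is at most $\dim N=\dim\Lambda_{2q}$. Now apply Lemma \ref{sp4}.
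\end{proof}

\section{The Hamiltonian superalgebras}\label{secHam}

\begin{theorem}\label{ham}
For $p\ge5$, there is a realisation of infinite type of $H(p)$ in $\wA_{p-3|p-2}$.
\end{theorem}

We obtain it from the image of an invariant operator on a module of tensor fields.

\subsection{An invariant operator}
Let $\Lambda=\Lambda_p$, with generators $\xi_i$ and derivatives $\partial_i$. The superalgebra $\fg=H(p)$ is spanned by the vector fields $X_F=\sum_i\partial_i(F)\partial_i$, where $F\in\Lambda$ is homogeneous of degree between $1$ and $p-1$. Adjoin even variables $v_1,\dots,v_p$ and put
\[d=\sum_iv_i\partial_i,\qquad d^*=\sum_i\partial_{v_i}\partial_i,\qquad L_{jk}=v_j\partial_{v_k}-v_k\partial_{v_j}.\]
Each $X_F$ extends uniquely to a derivation of $\Lambda[v]$ which supercommutes with $d$. This gives the representation
\begin{equation}\label{lie}
X_F\ \mapsto\ X_F+(-1)^{|F|}\sum_{j<k}\partial_j\partial_k(F)\,L_{jk}.
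\end{equation}
We use it to identify $\fs=\fg^0\cong\fso_p$ with the span of the $L_{jk}$, so that $\fs$ acts on $\Lambda\otimes\mC[v]$ as on a tensor product.

The operators \eqref{lie} commute with $\Delta=\sum_i\partial_{v_i}^2$, so they supercommute with $d^*=\frac12[\Delta,d]$. Hence they commute with
\[Q=dd^*=\sum_{j<k}\partial_j\partial_kL_{jk}.\]
The operators $d$ and $d^*$ anticommute and have square zero. Therefore $Q(d\,\partial_{v_l}-d^*v_l)=0$, that is,
\begin{equation}\label{syz}
\sum_kQ\,\partial_k\,(L_{kl}-\delta_{kl})=0\qquad(1\le l\le p).
\end{equation}

The bracket relations for \eqref{lie}, the invariance of $Q$ and \eqref{syz} are identities of degree at most two in the $L_{jk}$, with coefficients in $\End(\Lambda)$. In degrees at most two, the kernel of the action of $U(\fs)$ on $\mC[v]$ is spanned by the Pl\"ucker elements
\[L_{ij}L_{kl}-L_{ik}L_{jl}+L_{il}L_{jk}\qquad(i<j<k<l).\]
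Indeed, these act by zero, and their symbols span the quadratic relations between the $2\times2$ minors of a generic $2\times p$ matrix. So all three identities hold in $\End(\Lambda)\otimes R$ for any algebra morphism $\rho:U(\fs)\to R$ which kills the Pl\"ucker elements.

\begin{lemma}\label{pluck}
For $p=5$, the morphism $\omega:U(\fs)\to\wA_2$ kills the Pl\"ucker elements. For $p\ge6$, there is a morphism $\rho:U(\fs)[e^{-1}]\to\cD$ which is the identity on $\cD$ and kills them.
\end{lemma}

\begin{proof}
The Pl\"ucker elements span an adjoint submodule $\bigwedge^4\mC^p$. Let $w$ be a highest weight vector in it. Let $\rho$ be $\omega$ if $p=5$, and any morphism which is the identity on $\cD$ if $p\ge6$. Such a morphism exists by Proposition \ref{small} applied to $\fs$. Since $\rho(w)$ commutes with $\fs(1)\oplus\mC e$, it lies in $\mC[t_0^{\pm1}]$. So it vanishes unless the weight of $w$ is proportional to $\theta=\epsilon_1+\epsilon_2$. This weight is $\epsilon_1$ for $p=5$ and $\epsilon_1+\epsilon_2+\epsilon_3$ for $p=7$. For $p\ge8$ it has the form $\epsilon_1+\epsilon_2+\epsilon_3\pm\epsilon_4$.

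For $p=6$ the weight is $\theta$, so $\rho(w)\in\mC e$, and we have to choose $\rho$. Take $\beta=\epsilon_2-\epsilon_3$. Then $\fa$ is spanned by the root vectors for the $\epsilon_i+\epsilon_j$, so it is the negative part of a three-term grading of $\fs$ with $\fs^0=\fgl_3$. The morphisms $\phi_\lambda$ of Subsection \ref{graded} extend to $U(\fs)[e^{-1}]\to\wA_3[t_0^{-1}]$. They fix the $t_i$, so they send $D_i$ to $\partial/\partial t_i$ plus a function. Thus they restrict to isomorphisms on $\cD$, and composing with the inverse gives a morphism $\rho$ which is the identity on $\cD$.

Up to a scalar, $w$ is $ez$ plus products of root vectors for the roots $\epsilon_1\pm\epsilon_3$ and $\epsilon_2\pm\epsilon_3$, where $z$ is the Cartan element dual to $\epsilon_3$. Hence $\phi_\lambda(w)=\phi_0(w)+\lambda(z)e$. Since $z\notin[\fgl_3,\fgl_3]$, this vanishes for a suitable $\lambda$.
\end{proof}

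\subsection{The image of the operator}

\begin{proof}[Proof of Theorem \ref{ham}]
Let $R=\wA_2$ for $p=5$ and $R=\cD$ for $p\ge6$. By Lemma \ref{pluck}, $\Lambda\otimes R$ is a $(U(\fg),R)$-superbimodule, and $P=Q(\Lambda\otimes R)$ is a non-zero subbimodule.

Let $\mD$ be the quotient field of $R$. The matrix $(L_{kl}-\delta_{kl})_{k,l\le2}$ has commuting entries and determinant $1+L_{12}^2$. This is non-zero in $\mD$, since otherwise $L_{12}$ would be a scalar and $\fs$ would map to zero. So the equations \eqref{syz} for $l=1,2$ give
\[Q\partial_1,\ Q\partial_2\ \in\ \sum_{k\ge3}Q\partial_k\,\mD.\]
As $\mD$ commutes with the $\partial_i$, the space $P\otimes_R\mD$ is spanned by the vectors $Q\partial_{i_1}\cdots\partial_{i_s}(\xi_1\cdots\xi_p)$ with $3\le i_1<\dots<i_s$. Thus $P$ has rank at most $\dim\Lambda_{p-2}$.

For $p=5$ we conclude by Lemma \ref{sp4}. Let $p\ge6$. Left multiplication by $e$ on $P$ is the sum of the invertible right multiplication and a locally nilpotent operator commuting with it. So it is invertible, and $P$ is a $(\cU,\cD)$-bimodule. The hypotheses of Lemma \ref{taylor} hold for $\Lambda\otimes\cD$ and hence for $P$. So $P=\cD\otimes N$, where $N$ is a non-zero $\cC$-supermodule with $\dim N\le\dim\Lambda_{p-2}$. Now apply Theorem \ref{glue}.
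\end{proof}

\section{The optimal realisations}\label{secEnd}

\subsection{A realisation of $D(2,1;\alpha)$}\label{secD}
We give formulae valid for all $\alpha\ne0,-1$. The matrices have the same size as those in \cite{Po}.

Let $V_1,V_2,V_3$ be copies of $\mC^2$ with symplectic form $\langle\cdot,\cdot\rangle$, and put $\pi(a,b)c=\langle b,c\rangle a+\langle a,c\rangle b$. As in \cite[Section 4.2]{Mu}, $D(2,1;\alpha)$ has even part $\bigoplus_i\fsl(V_i)$, odd part $V_1\otimes V_2\otimes V_3$ and bracket
\[[a_1\otimes a_2\otimes a_3,\,b_1\otimes b_2\otimes b_3]=\sum_i\sigma_i\,\pi(a_i,b_i)\prod_{j\ne i}\langle a_j,b_j\rangle,\]
where $(\sigma_1,\sigma_2,\sigma_3)=(1,-1-\alpha,\alpha)$.

Let $x,y$ be a basis of $V_1$ and put $F_\lambda=x^\lambda\mC[y/x]$. For $a\in V_1$, let $\partial_a$ be the derivation with $\partial_ab=\langle a,b\rangle$ for $b\in V_1$. The even part acts naturally on
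\[M_\oa=F_{\alpha-1}\otimes V_2,\qquad M_\ob=F_\alpha\otimes V_3.\]
Let $a_1\otimes a_2\otimes a_3$ act on $M_\oa$ and $M_\ob$, respectively, by
\[g\otimes c\mapsto\langle a_2,c\rangle\,a_1g\otimes a_3,\qquad g\otimes c\mapsto-2\langle a_3,c\rangle\,\partial_{a_1}g\otimes a_2.\]
These maps are equivariant. On $F_\lambda$ we have
\[2a\partial_b=\pi(a,b)-\lambda\langle a,b\rangle,\qquad2\partial_a\circ b=\pi(a,b)+(\lambda+2)\langle a,b\rangle.\]
Together with $\langle a,c\rangle b-\langle b,c\rangle a=\langle a,b\rangle c$, these identities give the required anticommutators. All the operators are polynomial differential operators in $y/x$. So we have a realisation of infinite type in $\wA_{1|2}$.

\subsection{End of the proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{main}]
It suffices to realise each pair of Table \ref{tab}, with $(0|m)$ replaced by $(1|m)$.

\emph{Pairs $(0|m)$.} The standard gradings of $\fsl(p|q)$, $\osp(2|2q)$ and $W(p)$ have $\dim\fg_-=(0|m)$, and $\fg^0$ has a character $\lambda\ne0$. Regarding $t$ as an even variable, $\phi_{t\lambda}$ is a realisation of infinite type in $\wA_{1|m}$.

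\emph{Other pairs given by gradings.} For $\fsl_p$, $\fsl(p|q)$, $\mathfrak{psl}(p|p)$, $\mathfrak{psq}(p)$ and $\mathfrak{spe}(p)$, grade by the action of a diagonal matrix unit of $\fgl_p$ or $\fgl_q$. For $\mathfrak{spe}(p)$, choose the sign for which the odd part of $\fg_-$ consists of skew matrices. For $W(p)$ and $S(p)$, put $\deg\xi_1=0$ and $\deg\xi_i=1$ for $i>1$, so that $\fg_-$ is spanned by $\partial_i$ and $\xi_1\partial_i$ with $i>1$. For $\osp(3|2q)$, take the three-term grading with $\dim\fg_-=(1|2q)$. In each case $\phi_0$ has the required size. The realisation of $W(p)$ restricts to $\widetilde S(p)$, and remains of infinite type since $\xi_1\partial_2\in\widetilde S(p)$.

\emph{Oscillator realisations.} The quadratic elements in the tensor product of $\wA_q$ with the Clifford algebra on $p$ generators realise $\osp(p|2q)$ in $\wA_{q|\lceil p/2\rceil}$. The case $p=0$ is $\fsp_{2q}$.

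\emph{The remaining pairs.} Proposition \ref{small} applies to the other Lie algebras, with $r=0$, and to the following data:
\[
\begin{array}{c|cccccc}
\fg&\osp(p|2q),\ p\ge6&G(3)&F(4)&\osp(4|2q)&G(3)&F(4)\\ \hline
\fs&\fso_p&G_2&\fso_7&\fsl_2\subset\fso_4&\fsl_2&\fsl_2\\
h^\vee(\fs)-1&p-3&3&4&1&1&1\\
r&4q&4&4&4q&7&8
\end{array}
\]
For the Lie algebras and the first three columns we conclude by Theorem \ref{glue}, and for the last three by Lemma \ref{sl2}. The superalgebras $\osp(5|2q)$, $H(p)$ and $D(2,1;\alpha)$ are covered by Proposition \ref{osp5}, Theorem \ref{ham} and Subsection \ref{secD}.
\end{proof}

\subsection{The exceptional Lie superalgebras}
Here the distinction between the two types of realisation plays no role. We obtain the optimal numbers of variables for the superalgebras in \cite[Proposition 5.1]{BC}.

\begin{corollary}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item $D(2,1;\alpha)$, for $\alpha\neq0,-1$, embeds in $\wA_{n|m}$ if and only if $m\ge2$.
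\item $G(3)$ embeds in $\wA_{n|m}$ if and only if $m\ge4$, or $m\ge2$ and $n\ge3$.
\item $F(4)$ embeds in $\wA_{n|m}$ if and only if $m\ge4$, or $m\ge2$ and $n\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
A faithful representation of $D(2,1;\alpha)$ on $\Lambda_m$ forces $4^m\ge17$. One of $G(3)$ or $F(4)$ forces $2^{m-1}\ge7$, by restriction to $G_2$ or $\fso_7$. So realisations of finite type add no pairs to those of Theorem \ref{main}(i).
\end{proof}

\appendix
\section{Two lemmata on \'etale maps}\label{app}

Let $O$ be a finitely generated commutative algebra and $J$ the kernel of the multiplication $O\otimes O\to O$. An $O$-bimodule is \emph{differential} if each element is killed by a power of $J$. Equivalently, $\ad y$ is locally nilpotent for each $y$ in a set of generators of $O$. We write $\operatorname{Diff}(O)$ for the algebra of differential operators. The first lemma is standard, see \cite[Section 1.1]{BB}.

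\begin{lemma}\label{etale}
Let $O\to O'$ be \'etale and let $O\to B$ be an algebra morphism for which $B$ is differential. Then $B'=O'\otimes_OB$ is an algebra, differential over $O'$, with compatible morphisms from $O'$ and $B$. The construction is functorial in $B$ and transitive in $O'$. It is Ore localisation for $O'=O[y^{-1}]$, and it takes $\operatorname{Diff}(O)\otimes C$ to $\operatorname{Diff}(O')\otimes C$ for any algebra $C$.
\end{lemma}

\begin{proof}
Let $J'$ be the analogue of $J$ for $O'$. Since $O\to O'$ is \'etale, the natural maps
\[O'\otimes_O\big((O\otimes O)/J^k\big)\ \longrightarrow\ (O'\otimes O')/J'^k\ \longleftarrow\ \big((O\otimes O)/J^k\big)\otimes_OO'\]
are isomorphisms. So for a differential bimodule $P$, the space $P'=O'\otimes_OP$ is canonically a differential $O'$-bimodule, isomorphic to $P\otimes_OO'$. We have $P_1'\otimes_{O'}P_2'=(P_1\otimes_OP_2)'$, so this functor takes algebras to algebras. The last assertion holds because differential operators extend uniquely along \'etale maps.
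\end{proof}

The second lemma starts from Alp\"oge's map $F=(f_1,f_2,f_3):\mC^3\to\mC^3$. With $u=1+xy$, it is given by
\begin{align*}
f_1&=u^3z+uy^2(4+3xy),\\
f_2&=y+3xu^2z+3xy^2(4+3xy),\\
f_3&=2x-3x^2y-x^3z.
\end{align*}
Its Jacobian determinant is $-2$, see \cite[Section 3]{Ga}. The description of $F$ by binary cubics used below, and the fact that $F$ omits a curve, are known; see \cite{Ta,Ga}.

\begin{lemma}\label{keller}
For $n\ge3$, there is an \'etale polynomial map $\mC^n\to\mC^n$ whose first two components have no common zero.
\end{lemma}

\begin{proof}
It suffices to find an \'etale self-map of $\mC^3$ which omits a line. Put
\[a=2-3xy-x^2z,\qquad b=-y-3xy^2-xuz,\qquad c=2u^2z+2y^2(4+3xy).\]
Expanding gives $au^2+bux+cx^2=2$ and
\[f_3T^3-2T^2S+f_2TS^2-2f_1S^3=(xT-uS)(aT^2+bTS+cS^2).\]
Regard the target of $F$ as the space of binary cubics in which $T^2S$ has coefficient $-2$. By the first identity, the two factors on the right are coprime. So $F$ omits the curve of cubes
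\[\Gamma=\{12f_1=f_2^2,\ \ 3f_2f_3=4\}.\]

Let $L$ be the line of cubics divisible by $(T-S)^2$. On $F^{-1}(L)$, the quadratic factor must be $a(T-S)^2$, so $b=-2a$ and $c=a$. Put $\tau=u-x$. The two identities give $a\tau^2=2$ and $a(2x+u)=2$, and hence $3x=\tau(\tau-1)$. Since $\tau-1=x(y-1)$, we get $\tau(y-1)=3$ if $x\ne0$. This also holds if $x=0$, where $\tau=1$, $a=2$ and $y=-b=4$.

It follows that $a=c=\frac29(y-1)^2$ on $F^{-1}(L)$, so $x^2z$ and $u^2z$ agree there with polynomials in $x,y$. As $x^2$ and $u^2$ generate the unit ideal of $\mC[x,y]$, we have $z=g(x,y)$ on $F^{-1}(L)$ for some polynomial $g$. The functions
\[Z=z-g(x,y)+\tau,\qquad Y=y-1,\qquad X=x-\tfrac13(Z^2-Z)\]
form a polynomial coordinate system in which $F^{-1}(L)\subset\{X=0,\ YZ=3\}$. The curve $\Gamma$ has the same equations in the coordinates $(12f_1-f_2^2,\frac94f_2,f_3)$. So there is an automorphism $\sigma$ of $\mC^3$ with $F^{-1}(L)\subset\sigma(\Gamma)$. The \'etale map $F\circ\sigma\circ F$ omits $L$.
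\end{proof}

\end{document}
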